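\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ratmap}{\dashrightarrow}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

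\title[The Tits alternative for bimeromorphic groups]{Bimeromorphic group actions on compact K\"ahler manifolds: the Tits alternative beyond the projective case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and $\Bim(X)$ its group of bimeromorphic self-maps.
For surfaces, Cantat and Urech proved that every subgroup of $\Bim(X)$ is virtually solvable or contains a non-abelian free group.
We prove this alternative in every dimension when $X$ has algebraic dimension at most two or is not uniruled, and for all non-projective $X$ of dimension at most four.
For arbitrary $X$ we prove it for the subgroup fixing all meromorphic functions, which reduces the K\"ahler problem to the projective one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
All manifolds in this article are complex and connected.
Let $X$ be a compact K\"ahler manifold.
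Its field $\sM(X)$ of meromorphic functions is finitely generated over $\bC$.
The transcendence degree $a(X)$ of this field is the {\it algebraic dimension} of $X$, and a projective variety $X_a$ with function field $\sM(X)$ is an {\it algebraic reduction} of $X$ (see \cite{Ueno75}).
We write $\Bim(X)$ for the group of bimeromorphic self-maps of $X$, or $\Bir(X)$ if $X$ is projective.
Its action on $\sM(X)$ defines a homomorphism $\Bim(X)\to\Bir(X_a)$.

A group {\it satisfies the Tits alternative} if each of its subgroups, finitely generated or not, is virtually solvable or contains $\bZ*\bZ$.
Tits \cite{Tits72} established this for linear groups in characteristic zero.
It is also true for the group $\Aut(X)$ of biholomorphic self-maps (see \cite{Cantat11,CWZ14}, and \cite{DS04,Zhang09} for refinements involving entropy).
The proof relies on the action of $\Aut(X)$ on cohomology.
Pullback by bimeromorphic maps does not respect composition, so the same question for $\Bim(X)$ is harder.
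In dimension two it was answered by Cantat for finitely generated subgroups and by Urech in general.

\begin{theorem}[{\cite{Cantat11,Urech21}}]
\label{thm:CU}
If $S$ is a compact K\"ahler surface, then $\Bim(S)$ satisfies the Tits alternative.
\end{theorem}

Whether this extends to higher dimensions is a well-known problem.
Oguiso \cite{Oguiso06,Oguiso08} treated hyperk\"ahler manifolds.
For non-uniruled {\it projective} varieties, the alternative can be deduced from the work of Hanamura \cite{Hanamura88} and Prokhorov--Shramov \cite{PrSh14}; the latter rests on the minimal model program.
For non-projective manifolds, the closest results we know concern finite subgroups of $\Bim(X)$, for K\"ahler threefolds \cite{Golota23} and for $\bP^1$-bundles over a non-uniruled base \cite{BZ21}.

Our purpose is to settle the non-algebraic part of the problem in all dimensions.
Let $X\ratmap Z$ be the maximal rationally connected (MRC) fibration, and put
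\[
\delta(X)\coloneqq a(X)-a(Z).
\]

\begin{theorem}
\label{thmA}
Let $X$ be a compact K\"ahler manifold.
\begin{itemize}
\item[(1)] If $\delta(X)\le 2$, then $\Bim(X)$ satisfies the Tits alternative. This applies in each of the following cases:
\begin{itemize}
\item[(a)] $a(X)\le 2$;
\item[(b)] $X$ is not uniruled;
\item[(c)] $X$ is not projective and $\dim X\le 4$.
\end{itemize}
\item[(2)] The kernel of $\Bim(X)\to\Bir(X_a)$ always satisfies the Tits alternative. Hence, if the alternative holds for all subgroups (resp.\ all finitely generated subgroups) of $\Bir(X_a)$, then the same is true for $\Bim(X)$.
\end{itemize}
\end{theorem}

We derive this from a description of the whole group.

\begin{theorem}
\label{thmB}
Let $X$ be a compact K\"ahler manifold with MRC quotient $Z$.
Let $K$ be the kernel of $\Bim(X)\to\Bim(Z)$, and let $L\le K$ consist of the elements acting trivially on $\sM(X)$.
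Then the following assertions hold.
\begin{itemize}
\item[(1)] For some $N$, there is a homomorphism $\Bim(Z)\to\GL_N(\bZ)$ with virtually abelian kernel.
\item[(2)] The quotient $K/L$ embeds in $\Bir(F)$ for a rationally connected complex projective variety $F$ of dimension $\delta(X)$. Moreover, $\delta(X)\le\dim X-\dim Z$.
\item[(3)] For some $N'$, the group $L$ embeds in $\GL_{N'}(\bC)$.
\end{itemize}
\end{theorem}

For (1) we do not use minimal models.
We divide $H^2(Z,\bZ)$ by the components of the negative part of $K_Z$, which is defined thanks to the theorems of Ou \cite{Ou25} and Boucksom \cite{Boucksom04}, and we show that the maps acting trivially on the quotient have bounded degree.
For (3) we pass to a frame bundle over $X$, which has enough meromorphic functions to detect every element of $K$ even when $X$ has none.

\begin{remark}
(1) We prove nothing new about $\Bir(F)$ for rationally connected $F$ of dimension at least three, so the full problem is not solved here.
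Theorem~\ref{thmB} shows that these groups are the only remaining case.
They do occur: if $T$ is a non-projective two-dimensional torus, then $X=T\times\bP^3$ is a non-projective fivefold with $\Bir(\bP^3)\le\Bim(X)$.

(2) Bimeromorphic maps need not be automorphisms even when $a(X)=0$.
Let $T$ be a torus of positive dimension with $a(T)=0$, and let $M$ be a non-torsion element of $\operatorname{Pic}^0(T)$.
The complement $S$ of the zero section in $M$ is a commutative Lie group with compactification $\overline S=\bP(\sO_T\oplus M)$.
Then $X=\overline S\times\overline S$ has algebraic dimension zero, and $\GL_2(\bZ)$ acts on it by maps which are monomial along the fibers $\bP^1\times\bP^1$.
\end{remark}

\section{Preliminaries}

\noindent
A {\it modification} is a bimeromorphic holomorphic map of compact manifolds.
The objects in Theorems~\ref{thmA} and~\ref{thmB} are bimeromorphic invariants, so we may replace $X$ and $Z$ by other K\"ahler models.
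We denote by $\{T\}$ the cohomology class of a closed current or a divisor $T$, and by $\bP(E)$ the bundle of lines in a vector bundle $E$.

If $k$ is a finitely generated extension of $\bC$, then its algebraic closure $\overline k$ is isomorphic to $\bC$ as an abstract field, since both are algebraically closed of characteristic zero and have the cardinality of the continuum.
We also record two standard facts.

\begin{lemma}
\label{lem:ext}
An extension of a virtually solvable group by a virtually solvable group is virtually solvable.
The class of groups satisfying the Tits alternative is closed under subgroups and extensions.
\end{lemma}
\begin{proof}
Let $H$ be normal in $\Gamma$, with $H$ and $\Gamma/H$ virtually solvable.
The largest solvable normal subgroup of $H$ is characteristic and of finite index.
Dividing by it, we may assume that $H$ is finite.
The centralizer of $H$ then has finite index in $\Gamma$ and is a central extension of a virtually solvable group.
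This proves the first statement.
The second follows, because a group without non-abelian free subgroups has no quotient containing one.
\end{proof}

\begin{lemma}
\label{lem:prod}
For a compact manifold $W$, one has $\sM(\bP^s\times W)=\sM(W)(t_1,\dots,t_s)$.
\end{lemma}
\begin{proof}
A meromorphic function is a quotient of two sections of a line bundle.
A line bundle on $\bP^s\times W$ has the form $\sO(d)\boxtimes\sL$, and its sections are polynomials in the $t_i$ with coefficients in $H^0(W,\sL)$.
Divide all coefficients by one nonzero section of $\sL$.
\end{proof}

\subsection{MRC fibration}

For a compact K\"ahler manifold $X$, the MRC fibration was constructed by Campana \cite{Campana81,Campana04}.
On suitable models it is a surjective holomorphic map $\pi\colon X\to Z$ of compact K\"ahler manifolds whose general fibers are rationally connected projective manifolds.
The base $Z$ is not uniruled, as a consequence of \cite{GHS03}.
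Thus no rational curve passes through a very general point of $Z$, so every element of $\Bim(X)$ sends very general fibers to fibers.
This gives the homomorphism $\Bim(X)\to\Bim(Z)$.

The next lemma is known (see \cite{Campana81,Fujiki83,CH24}); we include a short proof.

\begin{lemma}
\label{lem:proj}
One has $H^{2,0}(X)=\pi^*H^{2,0}(Z)$.
After changing the models of $X$ and $Z$, there are a vector bundle $E$ on $Z$ and a meromorphic map $\iota\colon X\ratmap\bP(E)$ over $Z$ which is bimeromorphic onto its image.
\end{lemma}
\begin{proof}
We may assume that $r\coloneqq\dim X-\dim Z$ is positive.
Let $\sigma$ be a holomorphic $2$-form on $X$.
The smooth fibers $X_z$ carry no nonzero holomorphic $1$-forms or $2$-forms.
Hence $\sigma=\pi^*\tau$ over the set of regular values of $\pi$, for a holomorphic $2$-form $\tau$ on that set.
If $\omega$ is a K\"ahler form on $X$, then $\pi_*(\sigma\wedge\omega^r)$ is a $\overline\partial$-closed $(2,0)$-current, that is, a holomorphic $2$-form on $Z$.
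It extends $\big(\int_{X_z}\omega^r\big)\tau$, which proves the first statement.

Choose $\eta\in H^2(X,\bQ)$ close to $\{\omega\}$.
Then $\eta=\alpha+\pi^*\beta$, where $\alpha$ is a K\"ahler class and $\beta$ is a real class of type $(2,0)+(0,2)$.
The number $c\coloneqq\alpha^r\cdot X_z=\eta^r\cdot X_z$ is positive and rational.
The projection formula gives $\pi_*(\eta^{r+1})=\pi_*(\alpha^{r+1})+(r+1)c\,\beta$, whence
\[
\eta-\frac{\pi^*\pi_*(\eta^{r+1})}{(r+1)c}=\alpha-\frac{\pi^*\pi_*(\alpha^{r+1})}{(r+1)c}.
\]
The left side is rational. The right side is a K\"ahler class minus a $(1,1)$-class coming from $Z$.
So a positive multiple of this class is the first Chern class of a $\pi$-ample line bundle $\sL$.
Take $j$ such that $\sL^{j}$ is $\pi$-very ample.
After a modification of $Z$, the pullback of $\pi_*\sL^{j}$ modulo torsion is locally free, and we let $E$ be its dual.
\end{proof}

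\subsection{Divisorial Zariski decomposition}
\label{subsec:zar}

Let $(Z,\omega)$ be a compact K\"ahler manifold of dimension $n\ge1$.
For a pseudo-effective class $\alpha\in H^{1,1}(Z,\bR)$ and a prime divisor $D$, let $m(\alpha,D)$ be the infimum of the generic Lelong numbers along $D$ of the closed positive currents in $\alpha$.
Following Boucksom, put
\begin{equation}
\label{eq:nu}
\nu(\alpha,D)\coloneqq\lim_{\varepsilon\to0^+}m(\alpha+\varepsilon\{\omega\},D),
\qquad
N(\alpha)\coloneqq\sum_D\nu(\alpha,D)\,D.
\end{equation}
One may replace $\{\omega\}$ by any big class in \eqref{eq:nu}.
Indeed, if $\beta$ and $\beta'$ are big, then $\beta'-c\beta$ is pseudo-effective for some $c>0$, and
\[
m(\alpha+\varepsilon\beta',D)\le m(\alpha+\varepsilon c\beta,D)+\varepsilon\, m(\beta'-c\beta,D).
\]
The class $\alpha$ is {\it modified nef} if $N(\alpha)=0$.

\begin{theorem}[{\cite[\S\S2--3]{Boucksom04}}]
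\label{thm:Bou}
The modified nef classes form a closed convex cone, and $N(\alpha+\alpha')\le N(\alpha)+N(\alpha')$ for pseudo-effective $\alpha,\alpha'$.
The sum $N(\alpha)$ has finitely many components, and every effective $\bR$-divisor $B$ supported on them satisfies $N(\{B\})=B$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Ou25}}]
\label{thm:Ou}
A compact K\"ahler manifold is uniruled if and only if its canonical class is not pseudo-effective.
\end{theorem}

\begin{definition}
Suppose that $Z$ is not uniruled.
Let $\Sigma_Z$ be the finite set of components of $N(c_1(K_Z))$.
We define the lattice
\[
\Lambda(Z)\coloneqq\Big(H^2(Z,\bZ)\Big/\sum_{D\in\Sigma_Z}\bZ\{D\}\Big)\Big/\text{torsion}.
\]
The image of $\alpha\in H^2(Z,\bR)$ in $\Lambda(Z)\otimes\bR$ is written $\overline\alpha$.
\end{definition}

\begin{lemma}
\label{lem:inv}
Let $p\colon W\to Z$ be a modification of non-uniruled compact K\"ahler manifolds.
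Then $\Sigma_W$ consists of the $p$-exceptional prime divisors and the strict transforms of the members of $\Sigma_Z$.
The maps $p^*$ and $p_*$ induce mutually inverse isomorphisms between $\Lambda(Z)$ and $\Lambda(W)$.
\end{lemma}
\begin{proof}
Let $E_1,\dots,E_l$ be the exceptional prime divisors.
Since $Z$ is smooth, $K_W=p^*K_Z+R$ with $R=\sum r_iE_i$ and all $r_i>0$.
Moreover, $p$ identifies $U\coloneqq W\setminus\bigcup E_i$ with the complement of an analytic subset of codimension at least two in $Z$.
Thus $H^j(U,\bZ)=H^j(Z,\bZ)$ for $j\le2$, and the exact sequence of the pair $(W,U)$ gives
\begin{equation}
\label{eq:H2}
H^2(W,\bZ)=p^*H^2(Z,\bZ)\oplus\bigoplus_i\bZ\{E_i\},
\end{equation}
with the $\{E_i\}$ linearly independent.

Put $\alpha_\varepsilon\coloneqq c_1(K_Z)+\varepsilon\{\omega\}$, and let $S$ be a closed positive current in $p^*\alpha_\varepsilon+\{R\}$.
Then $T\coloneqq p_*S$ is a closed positive current in $\alpha_\varepsilon$.
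The closed current $S-p^*T-[R]$ has order zero and is supported on $\bigcup E_i$, so it is a real combination of the $[E_i]$.
Its class is zero, so it vanishes by \eqref{eq:H2}.
Therefore the closed positive currents in $c_1(K_W)+\varepsilon p^*\{\omega\}$ are exactly the $p^*T+[R]$, where $T$ is a closed positive current in $\alpha_\varepsilon$.

Now compute \eqref{eq:nu} on $W$ with the big class $p^*\{\omega\}$.
We obtain $\nu(c_1(K_W),E_i)\ge r_i>0$, and $\nu(c_1(K_W),D)=\nu(c_1(K_Z),p(D))$ for every non-exceptional prime divisor $D$.
This is the first statement.
The second follows from it and \eqref{eq:H2}.
\end{proof}

The following compactness argument is close to one in \cite[\S3]{Ou25}.

\begin{lemma}
\label{lem:norm}
Suppose that $Z$ is not uniruled, and fix a norm on $\Lambda(Z)\otimes\bR$.
There is a constant $C$ such that $\alpha\cdot\{\omega\}^{n-1}\le C\|\overline\alpha\|$ for every modified nef class $\alpha$.
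\end{lemma}
\begin{proof}
As the modified nef cone is closed, it suffices to show that a modified nef class $\alpha$ with $\overline\alpha=0$ is zero.
Write $\alpha=\{B_+\}-\{B_-\}$, where $B_\pm$ are effective $\bR$-divisors supported on $\Sigma_Z$ without common components.
By Theorem~\ref{thm:Bou},
\[
B_+=N(\{B_+\})\le N(\alpha)+N(\{B_-\})=B_-.
\]
Hence $B_+=0$.
Then $0\le\alpha\cdot\{\omega\}^{n-1}=-B_-\cdot\{\omega\}^{n-1}$, which forces $B_-=0$.
\end{proof}

\subsection{Meromorphic groups}
\label{subsec:mer}

A subset of a reduced compact complex space is {\it constructible} if it is a finite Boolean combination of closed analytic subsets.
If $\Xi\subseteq Y\times Y'$ is constructible, then so are its projection to $Y$ and the sets $\{y\in Y:\dim\Xi_y=d\}$.
In the language of model theory, the constructible sets are the definable sets of the theory of compact complex spaces (see \cite{Moosa05,PS03}).

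By a {\it meromorphic group} we mean a constructible set with a group law whose graph is constructible.
Such a group has finite Morley rank, and therefore a smallest constructible subgroup of finite index, called its identity component.

\begin{theorem}[Pillay--Scanlon \cite{PS03}]
\label{thm:PS}
The identity component of a meromorphic group has a constructible normal subgroup $H$ with the following properties: $H$ is isomorphic to a connected linear algebraic group by a map with constructible graph, and the quotient by $H$ is isomorphic to a compact complex torus.
\end{theorem}

We shall find such a group inside Barlet's space of compact analytic cycles of a given dimension on a compact K\"ahler manifold.
Recall that the incidence set $\{(b,y):y\in|b|\}$ is analytic, where $|b|$ denotes the support of the cycle $b$.
The cohomology class of $b$ is locally constant, and the cycles of volume at most a given constant form a compact set (see \cite{Barlet75,Lieberman78}).

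\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\noindent
The three lemmas below give the three assertions of Theorem~\ref{thmB}, in order.
We start with the base of the MRC fibration.

\begin{lemma}
\label{lem:base}
Let $Z$ be a non-uniruled compact K\"ahler manifold of dimension $n\ge1$.
Then $\Bim(Z)$ acts linearly on $\Lambda(Z)$, and the kernel $A$ of this action has a subgroup of finite index isomorphic to a compact complex torus.
\end{lemma}
\begin{proof}
For $g\in\Bim(Z)$, let $\Gamma_g\subseteq Z\times Z$ be its graph.
Take a K\"ahler desingularization $W$ of $\Gamma_g$, with projections $p,q\colon W\to Z$, so that $q=g\circ p$.
By Lemma~\ref{lem:inv}, the map $p_*q^*$ induces the automorphism
\[
g^*\coloneqq(p^*)^{-1}\circ q^*
\]
of $\Lambda(Z)$.
It does not change if $W$ is replaced by a higher K\"ahler model.
Computing on a model which resolves both $h$ and $g\circ h$, we find $(g\circ h)^*=h^*\circ g^*$.
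So $g\mapsto(g^{-1})^*$ is an action.
Note that $g^*$ depends only on the cohomology class of $\Gamma_g$.
We study the kernel $A$ in three steps.

{\it Step $1$. The graphs of the elements of $A$ have bounded volume.}
Fix a K\"ahler form $\omega$ on $Z$ and put
\[
d_j(g)\coloneqq\int_Wq^*\omega^j\wedge p^*\omega^{n-j}>0\qquad(0\le j\le n).
\]
The positive current $p_*q^*\omega$ is smooth outside an analytic subset of codimension at least two, so its class is modified nef.
If $g\in A$, the image of this class in $\Lambda(Z)\otimes\bR$ is $\overline{\{\omega\}}$.
Lemma~\ref{lem:norm} therefore bounds $d_1(g)$ independently of $g\in A$.
The Khovanskii--Teissier inequalities $d_j^2\ge d_{j-1}d_{j+1}$ give $d_j\le d_0(d_1/d_0)^j$, where $d_0=\int_Z\omega^n$.
The volume of $\Gamma_g$ is $\frac1{n!}\sum_j\binom njd_j(g)$, so it is bounded too.

{\it Step $2$. $A$ is a meromorphic group.}
In the space of $n$-cycles of $Z\times Z$, let $\sB$ be the union of the connected components containing some $\Gamma_g$ with $g\in A$.
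By Step~1, $\sB$ is compact.
Every $b\in\sB$ is cohomologous to such a graph, and in particular has degree one over each factor.

Consider the following condition on $b\in\sB$: for each of the two projections $|b|\to Z$, the union of the positive-dimensional fibers has dimension less than $n$.
This condition is constructible, and it holds for graphs.
Conversely, if it holds, then every component of $b$ dominates both factors.
Since the degrees are one, $b$ is then reduced and irreducible, and it is the graph of some $g\in\Bim(Z)$.
The cohomology class of $b$ shows that $g\in A$.
Thus $g\mapsto\Gamma_g$ identifies $A$ with a constructible subset of $\sB$.

For $f,g,h\in A$, we have $f=g\circ h$ if and only if the set
\[
\big\{x\in Z:\text{there are }y,z\in Z\text{ with }(x,y)\in\Gamma_h,\ (y,z)\in\Gamma_g,\ (x,z)\in\Gamma_f\big\}
\]
has dimension $n$.
By \S\ref{subsec:mer}, this is a constructible condition on $(f,g,h)$.

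{\it Step $3$. The linear part of $A$ is trivial.}
Apply Theorem~\ref{thm:PS} to $A$, and suppose that $H\ne\{\id\}$.
Then $H$ contains an algebraic subgroup $H_1$ isomorphic to $\bC$ or $\bC^*$, which we view as an open subset of $\bP^1$.
The set
\[
\{(h,x,y):h\in H_1,\ (x,y)\in\Gamma_h\}\subseteq\bP^1\times Z\times Z
\]
is constructible.
Its closure has an irreducible component whose fiber over a general $h$ is $\Gamma_h$.
This component is generically one-to-one over $\bP^1\times Z$.
So it is the graph of a meromorphic map $\Phi\colon\bP^1\times Z\ratmap Z$ with $\Phi(h,\cdot)=h$ for general $h$.
Distinct elements of $H_1$ are distinct maps, hence $\Phi(\cdot,x)$ is non-constant for general $x$.
A rational curve therefore passes through the general point of $Z$, a contradiction.
So $H$ is trivial and the identity component of $A$ is a torus.
\end{proof}

\begin{remark}
For any $g\in\Bim(Z)$, Lemma~\ref{lem:norm} shows that $d_1(g^j)$ is comparable to $\|(g^*)^j\overline{\{\omega\}}\|$, uniformly in $j$.
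So the first dynamical degree $\lim_jd_1(g^j)^{1/j}$ is the modulus of an eigenvalue of an integer matrix.
In particular, it is an algebraic integer for every bimeromorphic self-map of a non-uniruled compact K\"ahler manifold.
\end{remark}

From now on, $\pi\colon X\to Z$, $K$ and $L$ are as in Theorem~\ref{thmB}.
The next lemma describes the part of $K$ that meromorphic functions can see.

\begin{lemma}
\label{lem:middle}
There is a rationally connected complex projective variety $F$ with $\dim F=\delta(X)\le\dim X-\dim Z$ such that $K/L$ embeds in $\Bir(F)$.
\end{lemma}
\begin{proof}
Put $k\coloneqq\sM(Z)$.
A function in $\sM(X)$ which is algebraic over $k$ takes finitely many values on a general fiber of $\pi$.
It is therefore constant there, and lies in $k$.
So $k$ is algebraically closed in $\sM(X)$.
Choose smooth algebraic reductions such that $\pi$ induces a morphism $\varphi\colon X_a\to Z_a$.
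Its geometric generic fiber $F$ is an integral variety of dimension $\delta(X)$ over $\overline k\simeq\bC$.
By the definition of $L$, we have embeddings
\[
K/L\hookrightarrow\Aut(\sM(X)/k)\hookrightarrow\Bir(F).
\]

For general $z\in Z$, let $Y_z\subseteq X_a$ be the image of the fiber $X_z$.
It lies in $\varphi^{-1}(b)$, where $b\in Z_a$ is the image of $z$.
The Chow points of the $Y_z$ define a meromorphic map from $Z$ to a projective variety, and any such map factors through $Z_a$.
So $Y_z$ depends only on $b$.
Since $X\ratmap X_a$ is dominant and $\varphi^{-1}(b)$ is irreducible, $Y_z=\varphi^{-1}(b)$.
Thus the general fiber of $\varphi$ is dominated by $X_z$.
It is rationally connected of dimension at most $\dim X-\dim Z$, and the same holds for $F$.
\end{proof}

We are left with the group $L$, which acts trivially both on $Z$ and on $\sM(X)$.
The argument is modeled on the construction of Galois groups from frame bundles in Picard--Vessiot theory.
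That a lack of meromorphic functions forces homogeneity along the fibers is a theme of Fujiki \cite{Fujiki83}.

\begin{lemma}
\label{lem:linear}
The group $L$ is isomorphic to a subgroup of $\GL_{N'}(\bC)$ for some $N'$.
\end{lemma}
\begin{proof}
Take $E$ and $\iota$ as in Lemma~\ref{lem:proj}.
Let $s$ be the rank of $E$ and put $G\coloneqq\GL_s(\bC)$.
The compact manifold
\[
W\coloneqq X\times_Z\bP\big(\operatorname{Hom}(\bC^s,E)\oplus\sO_Z\big)
\]
is a projective bundle over $X$.
It contains, as a dense Zariski open subset, the set of pairs $(x,e)$ where $x\in X$ and $e\colon\bC^s\to E_{\pi(x)}$ is an isomorphism.
The groups $G$ and $K$ act on $W$, holomorphically and bimeromorphically respectively, by
\[
h\cdot(x,e)=(x,e\circ h^{-1}),\qquad\gamma\cdot(x,e)=(\gamma(x),e).
\]
These actions commute.
Since $G$ has a dense orbit in each fiber of $W\to X$, we have
\begin{equation}
\label{eq:invariants}
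\sM(W)^G=\sM(X).
\end{equation}

{\it Step $1$. $K$ acts faithfully on $\sM(W)$.}
Consider the dominant meromorphic map
\[
u\colon W\ratmap\bP^{s-1},\qquad u(x,e)\coloneqq e^{-1}(\iota(x)).
\]
If $\gamma\in K$ fixes every meromorphic function on $W$, then $u\circ\gamma=u$.
Hence $\iota\circ\gamma=\iota$, and $\gamma=\id$ because $\iota$ is generically injective.

{\it Step $2$. $G$ acts algebraically on a model of $\sM(W)$.}
Let $V$ be an algebraic reduction of $W$.
View $G$ as a Zariski open subset of $\bP^{s^2}$.
In local trivializations of $E$, the action of $G$ is given by rational formulas, so it extends to a meromorphic map $\bP^{s^2}\times W\ratmap W$.
By Lemma~\ref{lem:prod}, pullback under this map is a field homomorphism
\[
\bC(V)=\sM(W)\longrightarrow\sM(\bP^{s^2}\times W)=\bC(G\times V).
\]
We obtain a rational map $G\times V\ratmap V$ compatible with the dominant map $W\ratmap V$.
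It is therefore a rational action of $G$ on $V$.

By Weil's regularization theorem \cite{Weil55}, the action is regular after replacing $V$ by a birational model, which need not be projective.
By Rosenlicht's theorem \cite{Rosenlicht56}, after shrinking $V$ to a $G$-stable dense open subset, there is a morphism $V\to Q$ whose fibers are the $G$-orbits and for which $\bC(Q)=\bC(V)^G$.
In view of \eqref{eq:invariants}, the field $k'\coloneqq\bC(Q)$ is $\sM(X)$.

{\it Step $3$. $L$ acts on a homogeneous space.}
The morphism $G\times V\to V\times_QV$, $(h,v)\mapsto(hv,v)$, is surjective.
So the geometric generic fiber $O$ of $V\to Q$ is a homogeneous space $G'/H'$, where $G'$ is the group $\GL_s$ over $\overline{k'}$ and $H'$ is a closed subgroup.
It is irreducible, and its function field contains $\bC(V)$.

By Step~1, $L$ acts faithfully on $V$ by birational maps.
These commute with $G$, and they fix $k'$ by the definition of $L$.
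So $L$ acts faithfully on $O$ by $G'$-equivariant birational maps.
The domain of definition of such a map is non-empty and $G'$-stable, hence equal to $O$.
Thus $L$ embeds in the group of equivariant automorphisms of $G'/H'$, which is $N_{G'}(H')/H'$.
This is a linear algebraic group over $\overline{k'}\simeq\bC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Combine Lemmas~\ref{lem:base}, \ref{lem:middle} and~\ref{lem:linear}, noting that assertion (1) is trivial if $Z$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thmB}, Tits' theorem \cite{Tits72} and Lemma~\ref{lem:ext}, both $\Bim(Z)$ and $L$ satisfy the Tits alternative.

(1) If $\delta(X)\le2$, then the rationally connected variety $F$ is rational, so $K/L$ embeds in $\Bir(\bP^2)$.
It satisfies the alternative by Theorem~\ref{thm:CU}.
Now apply Lemma~\ref{lem:ext} to the series $L\le K\le\Bim(X)$.

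In case (a) we have $\delta(X)\le a(X)\le2$.
In case (b), $Z$ is bimeromorphic to $X$, so $\delta(X)=0$.
In case (c), Kodaira's embedding theorem gives $H^{2,0}(X)\ne0$.
Then $\dim Z\ge2$ by Lemma~\ref{lem:proj}, and $\delta(X)\le\dim X-\dim Z\le2$.

(2) Let $K_a$ be the kernel of $\Bim(X)\to\Bir(X_a)$.
Then $K_a\cap K=L$, so $K_a/L$ embeds in $\Bim(Z)$.
By Lemma~\ref{lem:ext}, $K_a$ satisfies the alternative.
Finally, let $\Gamma\le\Bim(X)$ have no non-abelian free subgroup.
Then $\Gamma\cap K_a$ is virtually solvable.
The image of $\Gamma$ in $\Bir(X_a)$ has no non-abelian free subgroup, and it is finitely generated if $\Gamma$ is.
Under the stated hypothesis this image is virtually solvable, and so is $\Gamma$ by Lemma~\ref{lem:ext}.
\end{proof}

\end{document}
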